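\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\qedsymbol}{q.e.d.}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ld}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\noindent{\large\bf Scherk-Costa surfaces of every angle, and asymmetric singly periodic minimal surfaces}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.} We determine all embedded singly periodic Scherk-Costa surfaces. There is exactly one for each angle $\theta\in(0,\pi/2]$ between the outer and the middle ends, and none has a plane of symmetry. We also prove that an embedded singly periodic minimal surface of genus $k$ with $2n$ Scherk ends, and with no symmetry except its periods, exists if and only if $k\ge1$ and $n\ge3$.

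\section{Introduction}

The classical singly periodic minimal surfaces with Scherk ends are those of Scherk and Karcher [K]. They have planes of symmetry orthogonal to the period, and so do the surfaces that Traizet glued from them in [T1]. Traizet asked whether such a plane must always exist.

Mart\'\i n and Ramos Batista [MRB] showed that it need not. Their Scherk-Costa surfaces have genus one and six ends, and contain a line parallel to the period together with lines orthogonal to it. They solved the period problem when the conformal parameter $\rho$ of the torus lies in $(-0.01,0)$. For other values they had numerical evidence, and they did not treat uniqueness. They presented these surfaces as a step towards a singly periodic analogue of Traizet's asymmetric surface of finite total curvature [T2].

A six-ended surface with such lines, derived from a construction of Fischer and Koch, also appears in the introduction of [HKW]. The later constructions known to us work near degenerate limits. Hauswirth, Morabito and Rodr\'\i guez [HMR] obtained six-ended surfaces of every positive genus near the Costa-Hoffman-Meeks surfaces, with an imposed plane of symmetry. Chen, Connor and Li [CCL] constructed surfaces with almost parallel ends from rigid configurations of catenoidal necks. Chen [Ch] glued saddle towers with different phases and found further examples without reflections.

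Our aim is to describe the whole Scherk-Costa family, and to decide in which topological types all symmetry can be removed. Let $\M=\R^3/2\pi\Z e_3$, with coordinates $(x,y,z)$. Let $\Sc(k,n)$ be the set of connected, properly embedded minimal surfaces in $\M$ of genus $k$ with $2n$ ends, each asymptotic to a vertical flat half-annulus. A \emph{symmetry} of such a surface is an isometry of $\R^3$ that preserves its lift.

\begin{theorem}\label{A}
For every $\theta\in(0,\pi/2]$ there is a surface $S_\theta\in\Sc(1,3)$ such that the following hold.

\noindent{\rm(a)} $S_\theta$ contains the $z$-axis and the lines $\{y=0,\ z\in\pi\Z\}$. Its ends have the directions $(\pm1,0,0)$ and $(\pm\cos\theta,\pm\sin\theta,0)$.

\noindent{\rm(b)} $S_\theta$ depends real analytically on $\theta$. After rescaling, it converges to the Costa surface as $\theta\to0$.

\noindent{\rm(c)} Every symmetry of $S_\theta$ preserves the orientation of $\R^3$. In particular, there is no plane of symmetry.

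\noindent{\rm(d)} If a surface in $\Sc(1,3)$ contains a vertical line and a horizontal line that meet, then it is congruent to exactly one $S_\theta$.
\end{theorem}

The last member $S_{\pi/2}$ has two pairs of parallel ends. By [PT], no surface of genus zero has these end directions.

\begin{theorem}\label{B}
The set $\Sc(k,n)$ contains a surface whose only symmetries are the translations by $2\pi\Z e_3$ if and only if $k\ge1$ and $n\ge3$.
\end{theorem}

The necessity in Theorem \ref{B} is known. For $n\le2$ the lift is a plane or a Scherk surface [MW], and for $k=0$, $n\ge3$ it is a saddle tower [PT]. The existence in all remaining cases is what we prove. Unlike Theorem \ref{A}, this is done near degenerate limits, and we do not describe the global families that contain these surfaces.

Sections 3 to 7 prove Theorem \ref{A}. We take the Weierstrass data from [MRB], but do not use its estimates. As in [PT], we combine nondegeneracy, compactness and uniqueness near one limit. Section 8 deduces Theorem \ref{B} for $k\le2n-5$ from Chen's gluing theorem. Sections 9 and 10 treat $k\ge2n-4$, which includes every genus $k\ge2$ with six ends. There we open the nodes of a \emph{non-rigid} configuration, to which the theorem of [CCL] does not apply.

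\section{Background}

We identify the cylinder $\{y=0\}\subset\M$ with $\CC=\C/2\pi i\Z$ by means of $x+iz$. The following facts are standard; see [MR1] and [MR2].

\medskip\noindent
(F1) A surface in $\Sc(k,n)$ is the image of a punctured compact Riemann surface under $X=\re\int\phi$. At an end with unit direction $u$, the form $\phi$ has a simple pole with residue $-u\mp ie_3$, so the period is $\pm2\pi e_3$. We call $\pm$ the \emph{sign} of the end. The surface separates $\M$, so consecutive ends have opposite signs. Distinct ends are at a positive distance from each other.

\medskip\noindent
(F2) A conformal harmonic map of genus $k$ with $2n$ such ends, $b$ branch points and Gauss map $g$ satisfies $2\deg g+b=2k-2+2n$.

\medskip\noindent
(F3) By the monotonicity formula, the lift of a surface in $\Sc(k,n)$ has area at most $n\pi R^2$ in any ball of radius $R$.

\medskip\noindent
(F4) If the ends are not all parallel, every symmetry preserves the vertical direction. Hence it acts on $\M$, permutes the ends, and permutes the finitely many points with normal $\pm e_3$.

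\begin{lemma}\label{graph}
Let $U$ be a connected minimal surface properly immersed in $\M$, with compact boundary and two Scherk ends, on which $x\to+\infty$ and $x\to-\infty$ respectively. Suppose that the projection $U\to\CC$ is a local diffeomorphism in the interior, and maps collars of the boundary curves homeomorphically onto outer collars of disjoint closed discs. Then $U$ is a graph over the complement of the interiors of these discs.
\end{lemma}

\begin{proof}
Attach the discs to $U$. The projection becomes a proper local homeomorphism to $\CC$, hence a covering. It has one sheet near $x=+\infty$.
\end{proof}

\begin{lemma}\label{bubble}
Let $h_j$ be real rational maps of degree $3$. For a subsequence there are real M\"obius maps $m_j$ such that $h_j\circ m_j$ converges, locally uniformly off a finite set, to a rational map of degree $1$ or $3$. In the second case the convergence is uniform.
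\end{lemma}

\begin{proof}
Call two sequences $m_j,m_j'$ of complex M\"obius maps equivalent if $m_j^{-1}m_j'$ is bounded. By Gromov compactness for spheres [MS, Chapter 5], after passing to a subsequence there are finitely many classes for which $h_j\circ m_j$ has a non-constant limit, and the degrees of the limits add up to $3$. Complex conjugation permutes these classes, so it fixes one of odd degree. For this class the circles $m_j^{-1}(\R\cup\infty)$ subconverge to a circle, and a bounded correction makes $m_j$ real. If no degree is lost, the convergence is uniform.
\end{proof}

\section{The Weierstrass data and the period problems}

Take $s\in(-1,1)$, $\ld>0$, $\gamma>0$ and $\theta\in(0,\pi)$. Let $\T$ be the torus
\[
w^2=F(t):=t(t^2+2st+1)=t(t-C)(t-\bar C),\qquad \im C>0,
\]
and put
\[
g=\frac{w}{\sqrt\gamma\,(\ld-t)},\qquad h=g^2=\frac{F(t)}{\gamma(t-\ld)^2}.
\]
We consider only the open set of parameters for which $h(t)=-\tan^2(\theta/2)$ has a root $\xi$ with $a:=\im\xi>0$. This root is unique and simple. Define
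\begin{equation}\label{data}
D=(t-\xi)(t-\bar\xi),\qquad \omega=\frac{2a\sin\theta}{D}\,dt,\qquad
\phi=\Big(\frac{g+g^{-1}}2,\,-i,\,\frac{i(g-g^{-1})}2\Big)\omega .
\end{equation}
Up to scale and a change of axes, these are the data of [MRB], with $t=iz$, $s=\sin\rho$ and $\gamma=c^{-2}$ in the notation used there.

The form $\phi$ has no zeros. It has six simple poles, over $\ld$, $\xi$ and $\bar\xi$. Over $\xi$ and $\bar\xi$ we have $g=\pm i\tan(\theta/2)$, and the residues give Scherk ends. The two poles over $\ld$ have periods $\pm2\pi e_3$ exactly when
\begin{equation}\label{res}
a\sin\theta\sqrt{F(\ld)}=\sqrt\gamma\,D(\ld).
\end{equation}
The directions and signs of the ends are then
\begin{equation}\label{signs}
(1,0,0),\ (-\cos\theta,\pm\sin\theta,0):\ +\,;\qquad
(-1,0,0),\ (\cos\theta,\pm\sin\theta,0):\ -\,.
\end{equation}
The remaining conditions are
\begin{equation}\label{per}
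\text{p.v.}\int_0^\infty(g+g^{-1})\,\omega=0,\qquad
\int_{-\infty}^0\big(|g|+|g|^{-1}\big)\,\omega=2\pi,
\end{equation}
with $w>0$ in the first integral. We call $(s,\ld,\gamma,\theta)$ a \emph{solution} if (\ref{res}) and (\ref{per}) hold.

The preimage of the real line consists of four arcs from $t=0$ to $t=\infty$, and it cuts $\T$ into two discs. For a solution, $\re\int\phi=\pm\pi e_3$ along each arc, indented at $\ld$ if necessary. Hence $X=\re\int_0\phi$ is a well defined proper minimal immersion of the punctured torus in $\M$. The two arcs over $t<0$ form the $z$-axis. Those over $t>0$ form the lines $\{y=0,\ z\in\pi\Z\}$. We call the solution \emph{embedded} if $X$ is an embedding.

\begin{lemma}\label{converse}
Let $M\in\Sc(1,3)$ contain a vertical and a horizontal line that meet. Then $M$ is congruent to the surface given by an embedded solution with $\theta\le\pi/2$.
\end{lemma}

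\begin{proof}
Let the lines be the $z$-axis and the $x$-axis. The half-turns $\sigma_z,\sigma_x$ about them act anticonformally on $M$. So $\sigma_x$ has no isolated fixed points. It fixes $\pi e_3\in M$, and therefore $M$ contains the line $\{y=0,\ z=\pi\}$. By (F1), the two horizontal lines run into the same two ends, and form a circle in the compactified torus.

The conformal involution $\iota=\sigma_x\sigma_z$ fixes $0$ and $\pi e_3$. It fixes no end, because it reverses $z$. Its quotient is a sphere. Choose a coordinate $t$ on it in which $\sigma_x$ is complex conjugation, the horizontal lines lie over $[0,\infty]$ and the $z$-axis over $[-\infty,0]$. The other two branch values are not real, so we may scale $t$ to make them $C$ and $\bar C$. The ends lie over some $\ld>0$ and a non-real pair $\xi,\bar\xi$.

The non-constant harmonic function $y$ descends to the sphere, is odd under conjugation and is bounded near $\ld$. Hence
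\[
y=\pm\sin\theta\,\log\big|(t-\bar\xi)/(t-\xi)\big|,
\]
where $\theta\in(0,\pi/2]$ is the angle between the last four ends and the $x$-axis. Up to the reflection $y\to-y$, the form $\phi$ is therefore as in (\ref{data}) for some meromorphic $g$. The symmetries give $g\circ\iota=-g$ and $g\circ\sigma_x=\bar g$. So $h=g^2$ is a rational function of $t$, positive for $t>0$.

Since $\phi$ has no zeros and has simple poles at the ends, the zeros and poles of $h$ are exactly $0,\infty,C,\bar C$, all simple, and $\ld$, which is double. The reflection $z\to-z$ inverts $g$, so we may assume that $\ld$ is a pole. Then $C$ and $\bar C$ are zeros, and exactly one of $0,\infty$ is a pole. After translating by $\pi e_3$ and inverting $t$ if necessary, it is $\infty$. Thus $h=F/(\gamma(t-\ld)^2)$ with $\gamma>0$.

By (F1), $-h(\xi)$ is $\tan^2(\theta/2)$ or $\cot^2(\theta/2)$. If $\theta<\pi/2$, the second value gives the same sign to the three ends with $x\to+\infty$, which is impossible. Finally, (\ref{res}) holds by (F1). Equations (\ref{per}) hold because the points $t=0$ and $t=\infty$ are joined by a vertical segment of length $\pi$.
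\end{proof}

\section{The Costa limit}

Put $\nu=1/\ld$ and $\kappa=1/(\gamma\ld^2)$, so that $g=\sqrt\kappa\,w/(1-\nu t)$. Equation (\ref{res}) becomes
\begin{equation}\label{res2}
\nu\,|1-\nu\xi|^4=\kappa\,a^2\sin^2\theta\,|1-\nu C|^2.
\end{equation}
Suppose that $\max(|C|,|\xi|)<T<\ld$. Let $\Gamma_T$ be the positively oriented boundary of the upper half-disc of radius $T$, starting at $0$. Continue $g$ along $\Gamma_T$ from positive values, so that $g=-i|g|$ on $(-T,0)$. Given (\ref{res2}), equations (\ref{per}) are equivalent to
\begin{equation}\label{per2}
\re\int_{\Gamma_T}(g+g^{-1})\frac{dt}D=0,\qquad
\re\int_{\Gamma_T}i(g-g^{-1})\frac{dt}D=0.
\end{equation}
To see this, push the half-circle to infinity. The indentation above $\ld$ contributes $-\pi e_3$ to $\re\int\phi$. Equations (\ref{res2}) and (\ref{per2}) extend analytically across $\nu=0$ and $\theta=0$, with $\xi=C$ when $\theta=0$.

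\begin{lemma}\label{costa}
For $\nu=\theta=0$, the system {\rm(\ref{per2})} has exactly one solution $(s,\kappa)$, of the form $(0,\kappa_0)$. For each small $\theta>0$ there is exactly one solution with $(s,\kappa,\nu)$ near $(0,\kappa_0,0)$, and it is embedded.
\end{lemma}

\begin{proof}
For $\nu=\theta=0$ we have $D=F/t$. Letting $T\to\infty$ turns (\ref{per2}) into $\Lambda(s,\kappa)=\Lambda(-s,\kappa)=0$, where
\[
\Lambda(s,\kappa)=\kappa\int_0^\infty\big(t^{-1/2}-tF^{-1/2}\big)\,dt-\int_0^\infty tF^{-3/2}\,dt .
\]
We have $\partial_s\Lambda>0$ everywhere and $\partial_\kappa\Lambda>0$ at $s=0$. So there is one solution, it has $s=0$, and the Jacobian there is invertible. At this point the linearisation of (\ref{res2}) is $\dot\nu=0$. The implicit function theorem gives the local branch, and (\ref{res2}) shows that $\nu>0$ for $\theta>0$.

The limit data $g=\sqrt{\kappa_0}\,w$, $\omega=dt/(t^2+1)$ define the Costa surface [C], which is embedded [HM]. The maps $X/(2a\sin\theta)$ converge to it on compact sets away from $t=\pm i,\infty$, while their period vector tends to infinity. Fix a solid cylinder $x^2+z^2\le R^2$ outside which the Costa surface consists of three ordered graphs. For small $\theta$, the rescaled surface is the union of an embedded compact core in this cylinder and three twice punctured discs around $t=C,\infty,\bar C$.

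On each disc $g$ or $1/g$ is holomorphic, and its modulus is less than $1$ on the boundary. Hence $|g|\ne1$ on the disc, which means that the normal is never orthogonal to $e_2$. The two ends of each disc go to $x=\pm\infty$. By Lemma \ref{graph}, the three discs are graphs lying outside the cylinder. They are ordered on the boundary, and in the same way at infinity, where $y$ tends to $+\infty$, $0$ and $-\infty$. By the maximum principle they are disjoint.
\end{proof}

\section{Nondegeneracy of the period problems}

\begin{proposition}\label{nondeg}
At every solution with $\theta\le\pi/2$, the Jacobian of {\rm(\ref{res})} and {\rm(\ref{per})} with respect to $(s,\ld,\gamma)$ is invertible.
\end{proposition}

The proof needs three lemmas. They involve the polynomial
\[
\Psi(t)=3t^4+8st^3+6t^2-1=2FF''-F'^2=4tF-(1-t^2)^2 .
\]
Let $L_+$ and $L_-$ be the cycles of $\T$ over $[0,\infty]$ and $[-\infty,0]$, moved slightly off the poles of the forms to be integrated. Let $p$ and $q$ be the ratios $\oint t\,dt/w:\oint dt/w$ on $L_+$ and on $L_-$, respectively.

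\begin{lemma}\label{pq}
We have $-1<p<q<1$, and $\Psi(u)<0$ for some $u\in[p,q]$.
\end{lemma}

\begin{proof}
Let $K,E$ be the complete elliptic integrals with squared modulus $m=(1-s)/2$, and $K',E'$ the complementary ones. With $t=\tan^2(\psi/2)$,
\[
\frac{dt}w=\frac{d\psi}{\sqrt{1-m\sin^2\psi}},\qquad
(t-1)\frac{dt}w-2\,d\Big(\frac w{1+t}\Big)=-2(1-m\sin^2\psi)\frac{dt}w .
\]
So $p=1-2E/K$. Changing $(s,t)$ to $(-s,-t)$ gives $q=2E'/K'-1$. Thus $p>-1$ and $q<1$, and Legendre's relation gives $q-p=\pi/(KK')>0$.

If $p\le0\le q$, take $u=0$. Suppose $p>0$. We have $E\ge1$, and Gauss's formula for the arithmetic-geometric mean gives $K\le\frac\pi2(1-m)^{-1/4}$. Hence $8(1+s)\le(\pi/2)^4(1-p)^4$. Since $(1-p)p^3\le27/256<(2/\pi)^4$,
\[
\Psi(p)=8(1+s)p^3-(1-p)^3(3p+1)<0 .
\]
The case $q<0$ is symmetric.
\end{proof}

\begin{lemma}\label{ineq}
If {\rm(\ref{res})} holds, $\theta\le\pi/2$ and $\Psi(\ld)<0$, then
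\[
\gamma^2|\Psi(\ld)|\le4(1-s^2)(1+2\gamma\ld^2).
\]
\end{lemma}

\begin{proof}
Put $r^2=\gamma\tan^2(\theta/2)$. By the definition of $\xi$,
\begin{equation}\label{cubic}
F+r^2(t-\ld)^2=(t+\eta)D,\qquad \eta=r^2\ld^2/|\xi|^2>0 .
\end{equation}
Write $Y=\ld+\eta$, $D_0=D(\ld)$, $\sigma=a^2/D_0\le1$, $F_0=F(\ld)=YD_0$ and $F_1=F'(\ld)$. Equation (\ref{res}) says that $\gamma=Y\sigma\sin^2\theta$. Hence
\[
r^2\le\gamma\le Y\sigma,\qquad \gamma D_0\le\sigma F_0=Ya^2 .
\]
Expanding (\ref{cubic}) at $\ld$ gives $\Psi(\ld)=4F_0(Y\sigma-r^2)+D_0(2F_1-3D_0)$. It follows that $2F_1<3D_0$ and
\[
\gamma^2|\Psi(\ld)|\le3(\sigma F_0)^2+2\gamma\sigma F_0\max(0,-F_1).
\]
So it suffices to prove
\begin{equation}\label{two}
3(\sigma F_0)^2\le4(1-s^2),\qquad -\sigma F_0F_1\le4(1-s^2)\ld^2 .
\end{equation}
The second inequality is trivial for $s\ge-\sqrt3/2$, because then $F_1\ge0$. Note also that $\ld<1$, since $\Psi'=12F$ and $\Psi(1)>0$.

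\emph{Case $s\ge0$.} Here $\ld<1/2$ and $F_0\le\ld F_1$. So $2F_1<3D_0$ gives $Y<3\ld/2$, and therefore $Y+\eta<1$. At $t=-\eta$, (\ref{cubic}) gives
\[
r^2Y^2=\eta(1-2s\eta+\eta^2).
\]
Consequently $r^2\ge\eta$ and $|\xi|\le\ld(1+\eta)/Y\le1$. The coefficient of $t^2$ in (\ref{cubic}) gives $-2\re\xi=2s+r^2-\eta\ge2s$. Hence $\sigma F_0\le a^2\le1-s^2$, and (\ref{two}) follows.

\emph{Case $-\sqrt3/2\le s<0$.} Multiplying $4\ld F_0<(1-\ld^2)^2$ by $F_0\le\ld(1+\ld^2)$ gives $F_0<1/2$. This suffices, since $4(1-s^2)\ge1$.

\emph{Case $s<-\sqrt3/2$.} Again $F_0<1/2$. Moreover $F_0\le\frac43(1-\ld)^2$. This follows from $F_0\le\ld$ if $\ld\le1/3$, and from $4\ld F_0<(1-\ld^2)^2$ otherwise. We also have
\[
-F_1\le(1-\ld)(3\ld-1)\le\tfrac94\ld^2(1-\ld).
\]
For real $t$ one has $D\ge\sigma(t-\ld)^2$, so (\ref{cubic}) gives $F\ge(t-\ld)D$. At $t=1$ this yields $\sigma(1-\ld)^3\le2(1+s)$. Therefore
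\[
3(\sigma F_0)^2\le\tfrac{3}{\sqrt2}\big(\tfrac43\big)^{3/2}\sigma(1-\ld)^3\le7(1+s),\qquad
-\sigma F_0F_1\le6(1+s)\ld^2 .
\]
Since $4(1-s)>7$, this proves (\ref{two}).
\end{proof}

Now define
\[
\alpha=1+2s\ld+\ld^2,\qquad \beta=s+2\ld+s\ld^2,\qquad \delta=1+2s\ld+(4s^2-3)\ld^2,
\]
and $B(u,u')=\alpha+\beta(u+u')+\delta uu'$. Expansion shows that
\begin{equation}\label{abd}
\beta^2-\alpha\delta=(1-s^2)\Psi(\ld),\qquad \alpha-\delta=4(1-s^2)\ld^2 .
\end{equation}

\begin{lemma}\label{det}
Let $\tilde\gamma=\gamma/(2-2s^2)$ and $\mu=B(p,q)/(q-p)$. If {\rm(\ref{res})} holds and $\theta\le\pi/2$, then
\[
\Delta:=1+2\tilde\gamma\mu+\tilde\gamma^2(\beta^2-\alpha\delta)>0 .
\]
\end{lemma}

\begin{proof}
Put $b(u)=B(u,u)$. Suppose first that $\Psi(\ld)<0$. Then $b>0$ on $\R$. Since $\partial_q\mu=-b(p)/(q-p)^2$ and $\partial_p\mu=b(q)/(q-p)^2$, we get
\[
\mu>\tfrac12B(-1,1)=2(1-s^2)\ld^2 .
\]
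Lemma \ref{ineq} now gives $\Delta>0$.

Suppose next that $\Psi(\ld)\ge0$ and $\Delta\le0$. Then $B(p,q)<0$ and
\[
b(p)b(q)=(q-p)^2\big(\mu^2-\beta^2+\alpha\delta\big)\ge0 .
\]
We use the identity
\[
b\big((1-\tau)p+\tau q\big)=(1-\tau)^2b(p)+2\tau(1-\tau)B(p,q)+\tau^2b(q).
\]
If $b(p),b(q)\ge0$, it shows that $\delta>0$ and that $b$ attains its minimum in $(p,q)$. The roots of $b$ are real, so both lie in $[p,q]\subset(-1,1)$. But their product is $\alpha/\delta>1$ by (\ref{abd}).

If $b(p),b(q)\le0$, then $b\le0$ on $[p,q]$. Take $u$ from Lemma \ref{pq}. The polynomial $b(u)$ is symmetric in $u$ and $\ld$. As a polynomial in $\ld$ it therefore has discriminant $4(1-s^2)\Psi(u)<0$ and constant term $1+2su+u^2>0$. So $b(u)>0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nondeg}]
We differentiate at a fixed value of the Gauss map, in the spirit of Montiel and Ros [MoR]. Let a dot denote a variation of $(s,\ld,\gamma)$ in the kernel of the Jacobian. We have
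\[
\frac{h'}h=\frac W{(t-\ld)F},\qquad W=(t-\ld)F'-2F,
\]
where $W$ is a cubic with $W(\ld)\ne0$. The velocity of $t$ at fixed $h$ is $v=-\dot h/h'$. The product $Wv$ is a real polynomial of degree at most $4$. Moreover $v(0)=0$, $v(C)=\dot C$ and, since $\theta$ is fixed, $v(\xi)=\dot\xi$.

Since $\omega=i\sin\theta\;d\log\frac{t-\bar\xi}{t-\xi}$, the variation of any period $\oint g^{\pm1}\omega$ is $\oint g^{\pm1}dH$, where
\begin{equation}\label{H}
H=i\sin\theta\Big(\frac{v-v(\bar\xi)}{t-\bar\xi}-\frac{v-v(\xi)}{t-\xi}\Big).
\end{equation}
Here $WH$ is a real polynomial of degree at most $3$. The linearisation of (\ref{res}) says that $g\,dH$ has no residue over $\ld$, so $H'(\ld)=0$. Thus
\[
H-H(\ld)=\frac{(t-\ld)^2\,\ell}{W},\qquad \big(H-H(\ld)\big)\,dg=-\frac{\ell\,dt}{2\sqrt\gamma\,w},
\]
for a real polynomial $\ell$ of degree at most $1$. After integration by parts, the linearisation of (\ref{per}) reads
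\begin{equation}\label{lin}
\re\oint_{L_+}\ell\,(1-h^{-1})\frac{dt}w=0,\qquad
\im\oint_{L_-}\ell\,(1+h^{-1})\frac{dt}w=0 .
\end{equation}

Let $m_j$ be the class of $t^jdt/w^3$ modulo exact forms. Differentiating $1/w$, $t/w$ and $t^2/w$ gives $m_3=m_1$ and $m_0=m_4=-4sm_1-3m_2$. So $dt/w\equiv2m_1+2sm_2$ and $t\,dt/w\equiv-2sm_1-2m_2$. Solving for $m_1$ and $m_2$, we obtain
\[
\frac{dt}{hw}\equiv-\tilde\gamma(\beta+\delta t)\frac{dt}w,\qquad
\frac{t\,dt}{hw}\equiv\tilde\gamma(\alpha+\beta t)\frac{dt}w .
\]
The period of $dt/w$ is real on $L_+$, imaginary on $L_-$, and non-zero on both. Hence (\ref{lin}) is a linear system for the coefficients of $\ell$ with determinant
\[
\begin{vmatrix}1+\tilde\gamma(\beta+\delta p)&p-\tilde\gamma(\alpha+\beta p)\\
1-\tilde\gamma(\beta+\delta q)&q+\tilde\gamma(\alpha+\beta q)\end{vmatrix}=(q-p)\Delta>0 .
\]
So $\ell=0$ and $H$ is constant. By (\ref{H}), $v$ is then a polynomial, and hence $v=ct$ with $c$ real. From $\dot C=cC$ and $|C|=1$ we get $c=0$. Thus $\dot h=0$, and the variation vanishes.
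\end{proof}

\section{Compactness}

\begin{proposition}\label{compact}
Every sequence of embedded solutions with $\theta_j\le\pi/2$ has a subsequence which either converges to a solution with $\theta>0$, or satisfies $(s_j,\kappa_j,\nu_j,\theta_j)\to(0,\kappa_0,0,0)$.
\end{proposition}

\begin{proof}
Let $M_j\subset\R^3$ be the lifted surfaces, and apply Lemma \ref{bubble} to $h_j$. We pass to subsequences freely.

\emph{Step 1: the limit does not have degree $1$.} Otherwise we may assume that $h_j\circ m_j\to t$. All poles of these maps are real, so the convergence is locally uniform off $\R\cup\infty$. Since $h_j(\xi_j)$ is real, $m_j^{-1}(\xi_j)$ tends to some $t_0\in\R\cup\infty$. Suitable real multiples of $m_j^*\omega_j$ then converge to $dt/(t-t_0)^2$, or to $dt$ if $t_0=\infty$.

Use $g$ as a parameter. On compact subsets of the universal cover of the $g$-sphere minus a finite set, homothetic images of pieces of $M_j$ converge smoothly to the immersion with
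\[
\omega=\frac{2g\,dg}{(g^2-t_0)^2},\qquad\text{or}\qquad \omega=2g\,dg\quad\text{if }t_0=\infty .
\]
For $t_0\in\{0,\infty\}$ this is Enneper's surface. It has curves of transversal self-intersection, which contradicts the embeddedness of $M_j$.

For any other $t_0$, the limit form $\phi$ has a double pole at $g_0=\sqrt{t_0}$, with residue
\[
\frac1{4g_0}\big(1-t_0^{-1},\ 0,\ i(1+t_0^{-1})\big)\notin\R^3 .
\]
So the real period around $g_0$ is not zero. Because the pole is double, four turns of a punctured disc around $g_0$ have area $(4+o(1))\pi R^2$ in a ball of large radius $R$. The approximating parametrisations are injective, since $g$ is the Gauss map and the period is non-zero. This contradicts (F3) with $n=3$.

\emph{Step 2: the limit has degree $3$.} The convergence is now uniform, so zeros and poles stay apart. In particular, we may take $m_j(t)=\rho_jt$ with $\rho_j>0$. Equations (\ref{per}), (\ref{res2}) and (\ref{per2}) do not use the normalisation $|C|=1$, so they hold in the new coordinate. In it,
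\[
h_j\to h=\frac{\kappa\,t(t-C)(t-\bar C)}{(1-\nu t)^2},\qquad \kappa>0,\quad \nu\ge0,\quad C\in\C,\quad \nu C\ne1 .
\]
Since $|h_j(\xi_j)|\le1$, we have $\xi_j\to\xi\in\C$ with $\nu\xi\ne1$.

Suppose $\nu>0$. By (\ref{res2}), $a\sin\theta>0$ in the limit. If $C$ were real, $|g|^{-1}$ would not be integrable at $C$. For $C\le0$ this contradicts the second equation in (\ref{per}), by Fatou's lemma. For $C>0$ it contradicts the first, because the contribution of a small interval around $C$ diverges while the rest converges. So $C$ is not real. After restoring $|C|=1$, the limit is a solution.

Suppose $\nu=0$. Fix $T>\max(|C|,|\xi|)$. The integrals over the half-circle in (\ref{per2}) are bounded, and hence so is
\[
\int_{-T}^T\big(|g_j|+|g_j|^{-1}\big)\frac{dt}{D_j}.
\]
By Fatou's lemma, neither $C$ nor $\xi$ is real. Restore $|C|=1$. Then (\ref{res2}) gives $\theta_j\to0$, and (\ref{per2}) passes to the limit. By Lemma \ref{costa}, $(s,\kappa)=(0,\kappa_0)$.
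\end{proof}

\section{The embedded Scherk-Costa surfaces}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\mathcal E$ be the set of embedded solutions with $\theta\le\pi/2$. We first show that it is open and closed among the solutions with $\theta\le\pi/2$.

By the maximum principle, a limit of embeddings is a covering of an embedded surface. Only one end has direction $e_1$, and it has multiplicity one. So the covering is trivial and $\mathcal E$ is closed.

Near a given solution, the ends are uniformly asymptotic to half-annuli that vary continuously. For $\theta<\pi/2$ their directions are distinct, so embeddedness persists. For $\theta=\pi/2$, each pair of parallel ends is at a positive distance. The member of the pair with larger $x$ is adjacent to the end of direction $e_1$, so it has sign $-$. By (\ref{signs}), its direction on nearby solutions is $(\cos\theta,\pm\sin\theta,0)$. Hence the two ends move apart when $\theta$ decreases, and $\mathcal E$ is open.

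By Proposition \ref{nondeg}, the map $\theta:\mathcal E\to(0,\pi/2]$ is a local homeomorphism with analytic local inverses. By Proposition \ref{compact} it is proper, and so it is a covering. Proposition \ref{compact} and Lemma \ref{costa} show that the fibre over a small $\theta$ is a single point. The map is therefore bijective, which defines $S_\theta$ and proves (a) and (b). Item (d) follows from Lemma \ref{converse}, since the angles between consecutive ends determine $\theta$.

For (c), note that the $z$-axis is the only vertical line in $S_\theta$. A second one would produce a horizontal translational symmetry, contrary to (F4). So every symmetry preserves this axis. Along it, $g$ is purely imaginary, with one simple zero and one simple pole per period. Thus the normal makes one full turn per period. An orientation-reversing isometry would reverse the handedness of this turning.
\end{proof}

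\section{Asymmetric surfaces of genus $1\le k\le2n-5$}

We recall a special case of Chen's theorem [Ch, Proposition 1 and Theorems 2, 3], which rests on [ChT]. Let $\Gamma$ be a connected plane graph made of finitely many segments and $2n$ rays, with $k$ bounded faces. Assume that the rays have distinct directions. Assume also that at each vertex the unit vectors along the edges are distinct, even in number, at least four, and have sum zero.

Fix an infinitesimal deformation of $\Gamma$ that keeps these sums zero. Chen assigns to each segment $e$ a weight $K_e=K_e^0\exp(-\dot\ell_e)$. Here $K^0_e>0$ depends only on $\Gamma$, and $\dot\ell_e$ is the variation of the length of $e$. Given phases $\varphi(v)\in\R/2\pi\Z$ at the vertices and a set $V$ of vertices, let
\[
\mathcal F_V=\sum K_e\sin\big(\varphi(v')-\varphi(v)\big),
\]
where the sum runs over the shortest of the segments $e=vv'$ with $v\in V$ and $v'\notin V$.

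\begin{theorem}[Chen]\label{chen}
Suppose that all $\mathcal F_V$ vanish, and that the common kernel of their differentials in $\varphi$ consists of the constants. Then for small $\ep>0$ there are $M_\ep\in\Sc(k,n)$ whose lifts, scaled by $\ep^2$, converge to $\Gamma\times\R$. For each vertex $v$ there are horizontal vectors $X_v$ with $\ep^2X_v\to v$, such that $M_\ep-X_v$ converges to a saddle tower with $\deg v$ ends and horizontal symmetry planes at the heights $\varphi(v)+\pi\Z$.
\end{theorem}

We use a triangle of towers with phase differences close to $2\pi/3$, an idea that comes from the examples of [Ch] and [ChT].

\begin{proof}[Proof of Theorem \ref{B} for $1\le k\le2n-5$]
Draw $2n-2$ distinct rays from the origin $O$ of the $(x,y)$-plane. Two have the angles $\pi/3$ and $2\pi/3$. There are $n-3$ with angles close to $0$ and $n-3$ with angles close to $\pi$. Exactly $k-1$ of these $2n-6$ rays point into $\{y>0\}$, and the others into $\{y<0\}$. The last two have angles close to $4\pi/3$ and $5\pi/3$, chosen so that all the unit vectors have sum zero.

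Add the line $y=\sqrt3/2$. The resulting graph $\Gamma$ has $2n$ rays and $k$ bounded faces, one of which is an equilateral triangle of side $1$. Choose the angles so that the remaining segments have distinct lengths, all greater than $1$.

Let the phase differences around the triangle be distinct numbers $\varphi_1,\varphi_2,\varphi_3$ close to $2\pi/3$, with sum $2\pi$. The triangle can be deformed arbitrarily, because the last two rays restore the balance at $O$. So we can arrange that its sides have the weights $K_i=1/\sin\varphi_i$. Contract the triangle to a point and take the spanning tree of least length. Extend $\varphi$ so that it is constant along the edges of this tree.

If $V$ separates the vertices of the triangle, then $\mathcal F_V=1-1=0$. Otherwise $\mathcal F_V$ involves a single edge, which belongs to the tree, so again $\mathcal F_V=0$. Every edge of the tree occurs in this way. Hence a variation in the kernel is constant along these edges. It also makes the three numbers $K_i\dot\varphi_i\cos\varphi_i$ equal. Since $\sum\dot\varphi_i=0$ and all the cosines are negative, the variation is constant. Theorem \ref{chen} therefore applies.

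Take any sequence $\ep\to0$ and any symmetries of $M_\ep$. By Euler's formula and (F2), the towers account for the whole degree of the Gauss map. So every point with vertical normal is at bounded distance from some $X_v$. By (F4), a subsequence of the symmetries induces an isometry of $\Gamma$, and congruences between the corresponding towers with a common vertical part $z\to\pm z+c$.

The isometry of $\Gamma$ preserves the triangle, whose sides are the shortest segments. The phases of its vertices have the three distinct mutual distances $\pi-\varphi_i$ in $\R/\pi\Z$. Hence each vertex is fixed and the sign is $+$. Seen from $X_O$, the symmetries thus converge to a translation of $\M$ that preserves a saddle tower. Such a translation fixes at least four punctures of a sphere, so it is the identity.

The symmetry groups of $M_\ep-X_O$ in $\M$ therefore shrink to the identity. A Lie group has no small subgroups, so these groups are trivial for small $\ep$.
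\end{proof}

\section{Opening catenoidal necks}

The notation of the last two sections is independent of the preceding ones. A \emph{configuration} consists of $N$ distinct points $a_j\in\CC$, positive numbers $c_1,\dots,c_{n-1}$ and real numbers $\alpha_1,\dots,\alpha_n$. Each point, called a neck, belongs to a layer $l(j)\in\{1,\dots,n-1\}$. Layer $l$ contains $n_l\ge1$ necks. With $n_0c_0=n_nc_n=0$, put
\[
\beta_l=-\alpha_l+n_lc_l-n_{l-1}c_{l-1}.
\]
Writing $q_j=e^{a_j}$ and $l=l(j)$, define
\begin{equation}\label{force}
F_j=\alpha_{l+1}-\alpha_l+c_l+2c_l\sum_{\substack{l(i)=l\\ i\ne j}}\frac{q_j}{q_j-q_i}-\sum_{l(i)=l\pm1}c_{l(i)}\frac{q_j}{q_j-q_i}.
\end{equation}
Up to the factor $c_l$, these are the forces of [CCL]. The sum $\sum c_{l(j)}F_j$ is always real. The configuration is \emph{balanced} if $F=0$. We call it \emph{regular} if the differential of $F$ in all the variables $(a,c,\alpha)$ has real rank $2N-1$.

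The next proposition replaces the rigidity hypothesis of [CCL] by regularity. Its proof is a version of Traizet's method of opening nodes [T2].

\begin{proposition}\label{necks}
Consider a balanced regular configuration for which $(\alpha_l)$ and $(\beta_l)$ are strictly decreasing. For small $\ep>0$ there are $M_\ep\in\Sc(N-n+1,n)$ with the following properties as $\ep\to0$.

\noindent{\rm(a)} The asymptotic slopes $y/|x|$ of the ends are $\ep(\alpha_l+o(1))$ at $x=-\infty$ and $\ep(\beta_l+o(1))$ at $x=+\infty$.

\noindent{\rm(b)} The points with vertical normal form $N$ pairs. The $j$-th pair converges to $a_j$, and its two points are at distance $2\ep(c_{l(j)}+o(1))$.
\end{proposition}

\begin{proof}
We let $(a,c,\alpha)$ vary near the given values. For each neck we add the unknowns $b_j\in\CC$ near $a_j$, $\sigma_j\in\R$ near $c_{l(j)}$, $T_j\in\C$ near $c_{l(j)}^2/4$, and a bounded real vector $f_j\perp e_2$. All estimates are uniform in these parameters. We often omit the index $j$.

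\emph{Step 1: a harmonic one-form.} Take $n$ copies of $\CC$, called sheets, with coordinate $\zeta$. Fix a small $r>0$. For a neck of layer $l$, put $v=\zeta-a_j$ on sheet $l$, $v'=\zeta-b_j$ on sheet $l+1$, and $t=\ep^2T$. Remove the discs $|v|,|v'|\le|t|/r$, and identify the annuli $|t|/r<|v|,|v'|<r$ by $v\,\overline{v'}=t$. Using $\zeta$ on odd sheets and $\bar\zeta$ on even ones, we obtain a Riemann surface of genus $N-n+1$ with $2n$ punctures.

We look for an $\R^3$-valued form equal to $2\re(\Phi_l\,d\zeta)$ on sheet $l$, with $\Phi_l$ holomorphic. On a neck write $v\Phi_l=\sum A_mv^m$ and $v'\Phi_{l+1}=\sum A'_mv'^m$. We prescribe
\[
\Phi_l(-\infty)=\tfrac12(\cos\ep\alpha_l,\,-\sin\ep\alpha_l,\,-i),\qquad
A_0=-A_0'=\tfrac12(\ep\sigma e_2+\ep^2f).
\]
The two expressions for the form agree on the neck exactly when
\begin{equation}\label{match}
A_{-m}=-t^m\,\overline{A'_m},\qquad A'_{-m}=-\bar t^{\,m}\,\overline{A_m}\qquad(m\ge1).
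\end{equation}
Let $G(\zeta)=1/(1-e^{-\zeta})$ and $G_m=(-1)^mG^{(m)}/m!$. The function $G_m$ has principal part $\zeta^{-m-1}$ and vanishes at $-\infty$. A function $\Phi_l$ that is bounded at both ends is therefore given by
\begin{equation}\label{fix}
\Phi_l=\Phi_l(-\infty)+\sum_{l(j)=l}\ \sum_{m\ge0}A_{-m}G_m(v)+\sum_{l(j)=l-1}\ \sum_{m\ge0}A'_{-m}G_m(v').
\end{equation}

Use the supremum norm outside the discs of radius $r$. Then $|A_m|,|A'_m|\le r^{1-m}\|\Phi\|$ and $\|G_m\|\le\mathrm{const}\,(2/r)^m$. Substituting (\ref{match}) in (\ref{fix}) gives a real affine fixed point equation whose linear part has norm $O(\ep^2)$. It has a unique solution, which is continuous in the parameters and extends to $|v|,|v'|>|t|/r$. With $\ee=\frac12(1,0,-i)$, the solution satisfies
\begin{equation}\label{expand}
\begin{split}
\Phi_l&=\ee+\tfrac\ep2\,\psi_l\,e_2+O(\ep^2),\\
\psi_l&=-\alpha_l+\sum_{l(j)=l}\sigma_jG(\zeta-a_j)-\sum_{l(j)=l-1}\sigma_jG(\zeta-b_j).
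\end{split}
\end{equation}

\emph{Step 2: conformality.} Write $v^2\,\Phi_l\cdot\Phi_l=\sum Q_mv^m$, and define $Q_m'$ in the same way on sheet $l+1$. Then $Q_{-m}=t^m\overline{Q'_m}$ for all $m$. The function $\Phi_l\cdot\Phi_l$ vanishes at $-\infty$, so it is the sum of its principal parts as in (\ref{fix}). Suppose that
\begin{equation}\label{conf}
Q_0=Q_1=Q_1'=0\quad\text{at every neck.}
\end{equation}
The estimate of Step 1 then gives $\|\Phi\cdot\Phi\|\le O(\ep^2)\|\Phi\cdot\Phi\|$, so $\Phi\cdot\Phi=0$.

There is one relation between the equations (\ref{conf}). We have $\Phi_l(+\infty)=\frac12(V_l-ie_3)$ with $V_l$ real, and $\sum V_l\cdot e_3=0$ because $A_0+A_0'=0$. By the residue theorem, for all values of the parameters,
\begin{equation}\label{hyper}
\sum_j(Q_1+Q_1')=\sum_l(\Phi_l\cdot\Phi_l)(+\infty)\in\R .
\end{equation}

Let $\chi$ be the constant Laurent coefficient of $\psi_l$ at $a_j$, and $\chi'$ that of $\psi_{l+1}$ at $b_j$. By (\ref{expand}), $A_1=\ee+\frac\ep2\chi e_2+O(\ep^2)$ and $A_m=O(\ep r^{-m})$ for $m\ge2$. The analogous estimates hold for $A'_m$. Using (\ref{match}) and $\ee\cdot\bar\ee=\frac12$, we find that as $\ep\to0$,
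\begin{equation}\label{lim}
\frac{Q_0}{\ep^2}\to\frac{\sigma^2}4-T,\qquad
\frac{Q_1}{\ep^2}\to f\cdot\ee+\frac{\sigma\chi}2,\qquad
\frac{Q_1+Q_1'}{\ep^2}\to\frac{\sigma(\chi-\chi')}2 .
\end{equation}

\emph{Step 3: periods.} On sheet $l$ the form has a primitive $X_l$ with values in $\M$. Normalise it so that $X_l=\zeta+O(\ep)$ on compact sets outside the discs of radius $r$. The difference $J=X_{l+1}-X_l$ is constant on each neck. Taking means over the circle $|v|=|t|^{1/2}$ gives
\[
J=b_j-a_j+2\sigma\ep|\log\ep|\,e_2+O(\ep).
\]
We impose
\begin{equation}\label{jump}
J=2c_l\,\ep|\log\ep|\,e_2\quad\text{at every neck of layer } l.
\end{equation}
The maps $X_l+Y_le_2$, where $Y_n=0$ and $Y_l-Y_{l+1}=2c_l\ep|\log\ep|$, then fit together to a single map $X$.

\emph{Step 4: solution of the equations.} Divide (\ref{conf}) by $\ep^2$, and the $y$-component of (\ref{jump}) by $2\ep|\log\ep|$. By (\ref{hyper}), the resulting map takes values in a fixed real hyperplane. It converges uniformly to the map whose components are $b_j-a_j$, $\sigma_j-c_{l(j)}$ and the three limits in (\ref{lim}).

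The first four components determine $b,\sigma,T,f$ in turn, each with an invertible derivative. The last one then equals $c_{l(j)}F_j/2$. By hypothesis, the limit map has a zero at which it is a submersion to the hyperplane. Restrict it to a slice on which it is a local diffeomorphism. By Brouwer degree, (\ref{conf}) and (\ref{jump}) have solutions for all small $\ep$, converging to this zero. For these parameters $X$ is conformal and harmonic, and its ends are Scherk ends satisfying (a).

\emph{Step 5: embeddedness.} Put $v=\ep u$ on a neck. Up to translation, $X/\ep$ converges to the catenoid
\[
x+iz=u+\frac{c_l^2}{4\bar u},\qquad y=c_l\log|u|,
\]
whose waist has radius $c_l$. So the Gauss map has degree at least $N$. By (F2), the degree is $N$ and there are no branch points. Hence the normal is orthogonal to $e_2$ only along $N$ curves, which converge after rescaling to the waists. This proves (b).

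These curves cut the surface into $n$ pieces. By Lemma \ref{graph}, each piece is a graph $y=u_l$. Over the projection of a waist of layer $i$ we have
\[
u_i=u_{i+1}=\tfrac12(Y_i+Y_{i+1})+o(\ep|\log\ep|),\qquad u_l=Y_l+O(\ep)\quad(l\ne i,i+1).
\]
So for $l<l'$ we have $u_l\ge u_{l'}$ on the boundary of the common domain, with equality only on common waists. By (a), $u_l-u_{l'}\to+\infty$ as $x\to\pm\infty$. The maximum principle shows that the graphs meet only along their common waists.
\end{proof}

\section{Asymmetric surfaces of genus $k\ge2n-4$}

Let $n\ge3$, $k\ge2n-4$ and $m=k+1\ge3$. We place $m$ necks in layer $1$ and one neck in each other layer. Then $N=m+n-2$, and the genus is $k$.

\begin{lemma}\label{config}
There is a configuration of this type satisfying the hypotheses of Proposition \ref{necks}, with
\[
k=c_2>c_3>\dots>c_{n-1}>c_1=1 .
\]
The neck of layer $2$ is at $q=1$, and the product of the $q_j$ over layer $1$ is $\pm2i$.
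\end{lemma}

\begin{proof}
Fix $c_1=1$ and put the neck of layer $2$ at $q=1$. Write $\alpha_l'=\alpha_l-\alpha_{l+1}$ and $\beta_l'=\beta_l-\beta_{l+1}$.

\emph{The first layer.} Let $P(q)$ be the monic polynomial whose roots are the necks of layer $1$. As in [CCL], their forces lead to a hypergeometric equation. Namely, $F_j=R(q_j)/\big((q_j-1)P'(q_j)\big)$, where
\[
R=q(q-1)P''+\big((1-\alpha_1')(q-1)-c_2q\big)P'-mbP,\qquad b=m-\alpha'_1-c_2 .
\]
If $P=\sum p_i(q-1)^i$, then $R=\sum_{i<m}R_i(q-1)^i$ with
\begin{equation}\label{rec}
R_i=(i-m)(i+b)\,p_i+(i+1)(i-c_2)\,p_{i+1}.
\end{equation}

Let $d=\lfloor m/2\rfloor$, so that $1\le d\le m-2$. Take $c_2=m-1$ and $\alpha_1'=d+1$, which gives $b=-d$. By (\ref{rec}), the equation $R=0$ now has two polynomial solutions. One is $(q-1)^m$. The other is a monic polynomial $P_0$ of degree $d$ with positive coefficients in $q-1$. The exponents of the equation at $q=0$ are $0$ and $d+1$, so $P_0(0)\ne0$. Choose $w$ so that
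\[
P=(q-1)^m+wP_0\quad\text{satisfies}\quad P(0)=2i .
\]
Then $w$ is not real, and therefore no root of $P$ is real. The roots are simple, because they are regular points of the equation. From $R_0=0$ we get $P'(1)/P(1)=md/(m-1)$.

We claim that $(p_0,\dots,p_{m-1},b,c_2)\mapsto(R_0,\dots,R_{m-1})$ is a submersion at this point. The equations $R_i=0$ with $i\ne d$ form an invertible triangular system for the $p_i$ with $i\ne d$. They give $p_{d+1}=(m-1-c_2)\,\Theta(b,c_2)$, where $\Theta$ is real and non-zero. The remaining function is
\[
R_d=(d-m)(d+b)\,w+(d+1)(d-c_2)\,p_{d+1}.
\]
Its derivative in $c_2$ is real and non-zero. Its derivative in $b$ is $(d-m)w$, which is not real. This proves the claim.

\emph{The other layers.} Label these necks by their layers, and put $\eta_l=q_l/(q_l-q_{l+1})$ for $2\le l\le n-2$. With $c_n=0$,
\begin{align*}
F_2&=-\alpha_2'+c_2-P'(1)/P(1)-c_3\eta_2,\\
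F_l&=-\alpha_l'+c_l-c_{l-1}(1-\eta_{l-1})-c_{l+1}\eta_l\qquad(3\le l\le n-1).
\end{align*}
The variables $\eta_l$ and $\alpha_2'$ do not affect the first layer. The map $(\eta_l)\mapsto(F_3,\dots,F_{n-1})$ is triangular and invertible, and $\alpha_2'$ changes only $\re F_2$. So the total rank is $2m+2(n-3)+1=2N-1$.

Choose the differences $\delta_l=c_{l-1}-c_l$, for $3\le l\le n$, strictly increasing and close to their mean $k/(n-2)\ge2$. If $k$ is odd, then $k\ge2n-3$, and we can also require $\delta_3>2+1/k$. For real $\eta_l$, define $\alpha_2',\dots,\alpha_{n-1}'$ by $F_l=0$. The numbers $\alpha_l+\beta_l$ are $m,-1,-\delta_3,\dots,-\delta_n$. When all $\eta_l=1/2$, we find
\[
\alpha_1'=d+1,\qquad \beta_1'=m-d,\qquad
\alpha_2'=\frac{\delta_3-1-\vartheta}2,\qquad \beta_2'=\frac{\delta_3-1+\vartheta}2,
\]
and $\alpha_l'=\beta_l'=(\delta_{l+1}-\delta_l)/2$ for $l\ge3$. Here $\vartheta=0$ for even $k$, and $\vartheta=1+1/k$ for odd $k$. All the $\alpha_l'$ and $\beta_l'$ are positive. A small real change of the $\eta_l$ keeps them positive and makes the real numbers $q_2,\dots,q_{n-1}$ distinct.
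\end{proof}

\begin{proof}[Proof of Theorem \ref{B} for $k\ge2n-4$]
Let $M_\ep\in\Sc(k,n)$ be given by Lemma \ref{config} and Proposition \ref{necks}. Take any sequence $\ep\to0$ and any symmetries of $M_\ep$. By (F4) and Proposition \ref{necks}, a subsequence converges to an isometry $I$ of $\M$ which preserves $\CC$, permutes the necks and preserves their sizes $c_{l(j)}$.

Hence $I$ fixes $q=1$ and permutes the roots of $P$. On $\CC$ it sends $q$ to one of $q$, $\bar q$, $1/q$ and $1/\bar q$. The product of the roots is $\pm2i$, so only the first is possible. Thus $I$ is the identity or the reflection $y\to-y$.

In the second case, the symmetries exchange the two ends of the first sheet with those of the last sheet. Comparing the angles between these ends gives $\alpha_1+\beta_1=-(\alpha_n+\beta_n)$. This says $k+1=c_{n-1}$, which is false. So $I$ is the identity. As in Section 8, the symmetry group of $M_\ep$ in $\M$ is trivial for small $\ep$.
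\end{proof}

\section*{References}

\begin{description}
\itemsep=0pt
\item{[C]} Costa, C.: Example of a complete minimal immersion in $\R^3$ of genus one and three embedded ends. Bol. Soc. Bras. Mat. {\bf 15} (1984)
\item{[CCL]} Chen, H., Connor, P., Li, K.: Catenoid limits of singly periodic minimal surfaces with Scherk-type ends. arXiv:2206.08550
\item{[Ch]} Chen, H.: Gluing Karcher-Scherk saddle towers II: singly periodic minimal surfaces. arXiv:2107.06957
\item{[ChT]} Chen, H., Traizet, M.: Gluing Karcher-Scherk saddle towers I: triply periodic minimal surfaces. J. Reine Angew. Math. {\bf 808} (2024)
\item{[HKW]} Hoffman, D., Karcher, H., Wei, F.: The singly periodic genus-one helicoid. Comment. Math. Helv. {\bf 74} 248--279 (1999)
\item{[HM]} Hoffman, D., Meeks, W. H.: A complete embedded minimal surface in $\R^3$ with genus one and three ends. J. Differential Geom. {\bf 21} 109--127 (1985)
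\item{[HMR]} Hauswirth, L., Morabito, F., Rodr\'\i guez, M. M.: An end-to-end construction for singly periodic minimal surfaces. Pacific J. Math. {\bf 241} 1--61 (2009)
\item{[K]} Karcher, H.: Embedded minimal surfaces derived from Scherk's examples. Manuscripta Math. {\bf 62} 83--114 (1988)
\item{[MoR]} Montiel, S., Ros, A.: Schr\"odinger operators associated to a holomorphic map. Lecture Notes in Math. {\bf 1481} 147--174, Springer (1991)
\item{[MR1]} Meeks, W. H., Rosenberg, H.: The maximum principle at infinity for minimal surfaces in flat three manifolds. Comment. Math. Helv. {\bf 65} 255--270 (1990)
\item{[MR2]} Meeks, W. H., Rosenberg, H.: The geometry of periodic minimal surfaces. Comment. Math. Helv. {\bf 68} 538--578 (1993)
\item{[MRB]} Mart\'\i n, F., Ramos Batista, V.: The embedded singly periodic Scherk-Costa surfaces. Math. Ann. {\bf 336} 155--189 (2006); arXiv:math/0408410
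\item{[MS]} McDuff, D., Salamon, D.: $J$-holomorphic curves and symplectic topology. Amer. Math. Soc. Colloq. Publ. {\bf 52} (2004)
\item{[MW]} Meeks, W. H., Wolf, M.: Minimal surfaces with the area growth of two planes: the case of infinite symmetry. J. Amer. Math. Soc. {\bf 20} 441--465 (2007)
\item{[PT]} P\'erez, J., Traizet, M.: The classification of singly periodic minimal surfaces with genus zero and Scherk-type ends. Trans. Amer. Math. Soc. {\bf 359} 965--990 (2007)
\item{[T1]} Traizet, M.: Construction de surfaces minimales en recollant des surfaces de Scherk. Ann. Inst. Fourier {\bf 46} 1385--1442 (1996)
\item{[T2]} Traizet, M.: An embedded minimal surface with no symmetries. J. Differential Geom. {\bf 60} 103--153 (2002)
\end{description}

\end{document}
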